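# The Parametric Rate of Optimal-Transport Rank Regression in Every Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** An empirical loss may converge slowly while its minimizer converges fast. We establish this for rank regression with a $d$-dimensional response, where the regression matrix minimizes the maximal covariance between the $n$ residuals and a reference measure. The available finite-sample bound on the estimation error has order $n^{-1/4}+n^{-1/d}$, up to logarithms. Assume that a fixed fraction of the errors are uniform on a convex body, as happens when the error density is bounded below on one ball. The other errors may be arbitrary, provided that they are independent of the covariates. For $p$ sub-Gaussian covariates, we bound the estimation error by a constant times $\sqrt{(pd+t)/n}$ with probability $1-e^{-t}$. With the usual $n$ reference points, the constant and the required sample size are polynomial in $d$ and in the parameters of the assumptions. A penalized version attains the sparse rate, with a penalty that does not depend on the error law.

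The proof rests on a curvature bound for the empirical loss that is uniform in $n$ and in the positions of the outliers. Following Litvinov's treatment of the Bass functional, we regularize by entropy, remove an unknown term by comparing two copies, and bound only an integral of the Hessian. Conditioning on slightly perturbed errors carries this bound down to the scale $n^{-1/2}$.

In particular, the estimator of Yang and Wang is root-$n$ consistent, which confirms their conjecture and extends it to every dimension. The errors need no moments and no smooth density.

## 1. Introduction

Empirical optimal transport converges slowly. In high dimension, $n$ observations determine a distribution only to Wasserstein accuracy $n^{-1/d}$. Suppose that transport is used only to estimate a finite-dimensional parameter. Must the estimator inherit this rate?

We study the question for linear regression with a vector response. Yang and Wang [21] proposed to minimize the maximal covariance between the residuals and a reference sample. Their sharper bound on the squared error is of order
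$$
(p/n)^{1/2}+n^{-2/d},
$$
up to logarithms. Discussing the case $d\le4$, they noted that this misses root-$n$ consistency even for $d=1$. They conjectured that the gap is an artifact of the proof, and pointed to the lack of tools for the curvature of the loss. We prove the parametric rate for every $d$.

Why use transport in regression at all? For a scalar response, the rank estimators of Jurečková [13] and Jaeckel [12] tolerate heavy tails and require no estimate of the noise scale. Vectors have no natural order, but an optimal assignment to a reference set supplies ranks that are still distribution-free [4, 9]. The estimator considered here is Jaeckel's estimator with these ranks.

### 1.1. The estimator under consideration

We observe
$$
Y_i=B_0x_i+\varepsilon_i,\qquad i=1,\dots,n,
$$
where $x_i\in\mathbb R^p$, $Y_i\in\mathbb R^d$, and $B_0\in\mathbb R^{d\times p}$ is unknown. Write $\operatorname{MCov}(\mu,\nu)$ for the supremum of $\int\langle w,u\rangle$ over all couplings of $\mu$ and $\nu$. Given a reference probability measure $\nu$, set
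$$
F(w_1,\dots,w_n)=\operatorname{MCov}\Bigl(\frac1n\sum_i\delta_{w_i},\nu\Bigr),
\qquad
\mathcal L(B)=F\bigl((Y_i-Bx_i)_{i\le n}\bigr).
$$
The estimator $\widehat B$ minimizes the convex function $\mathcal L$. If $\nu$ is uniform on $u_1,\dots,u_n$, then $F(w)$ is the maximum of $n^{-1}\sum_i\langle w_i,u_{\sigma(i)}\rangle$ over permutations $\sigma$. For $d=1$ this is Jaeckel's dispersion.

### 1.2. From consistency to the parametric rate

For fixed dimensions, we need to show that $\mathcal L$ rises by about $1/n$ at distance about $n^{-1/2}$ from $B_0$. The population loss has this growth, at least for a Gaussian reference [21]. However, the standard bounds on the difference between the empirical and population losses are much larger than $1/n$.

The empirical loss must therefore be treated directly. For a discrete reference it is piecewise linear. Moreover, for $d\ge3$, a displacement of size $n^{-1/2}$ is much smaller than the typical distance between neighboring residuals. Any curvature at that scale comes from rare changes of the optimal assignment.

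### 1.3. The main idea of the proof

Litvinov [16] proved that $Z\mapsto\operatorname{MCov}(\operatorname{Law}(Z+\Gamma),\nu)$ is strongly convex on uniformly bounded sets of fixed mean. There $\Gamma$ is independent Gaussian noise and $\nu$ has a nondegenerate density. His argument expresses an entropic second derivative as a variance. It then cancels an unknown potential between two copies, and closes with a lower bound on an integrated Hessian. In regression, $(B_0-B)x$ plays the role of $Z$ and the error plays the role of $\Gamma$.

That theorem concerns a population functional, so we adapt its method to the sample. Our two copies are two observations. The difference of their scores changes sign when they are exchanged. Its conditional mean is therefore zero, whatever the other observations do. The difference itself cannot be small, because the reference measure is spread out. A Poincaré inequality turns these two facts into a lower bound on the integrated Hessian, with only polynomial loss in $d$.

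We then move each error slightly in a direction determined by its covariate. As in [16], we condition on the perturbed observation. The optimal scores are then fixed, while the covariates remain independent and acquire a small explicit bias. The Hessian bound shows that this bias raises the loss. What remains is a sum of conditionally independent terms, which fluctuates at the parametric scale.

### 1.4. Organization of the paper

Section 2 gives the assumptions, the results, and the known tools. Section 3 proves the curvature bound, and Section 4 transfers it to small perturbations. Section 5 deduces the rates. Section 6 compares them with earlier work. Section 7 records how the paper was prepared, and Section 8 concludes.

## 2. The setting and the main result

### 2.1. The fixed data

We write $|\cdot|$ for the Euclidean and Frobenius norms and $\mathbb B$ for the closed unit ball of $\mathbb R^d$. The letters $c,C$ denote positive absolute constants. Fix $\kappa,\rho\in(0,1]$, $D,L\ge1$, and $R>0$.

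- **(A1)** The $x_i$ are i.i.d. and centered, with nonsingular covariance $\Sigma$. They are independent of the array of errors.
- **(A2)** $\mathbb E\exp\langle v,\Sigma^{-1/2}x_1\rangle\le\exp(L^2|v|^2/2)$ for all $v\in\mathbb R^p$.
- **(A3)** There are a set $I$ of $m\ge\kappa n$ indices and a convex body $Q$ with $a+R\mathbb B\subset Q\subset a+DR\mathbb B$ for some $a$. The errors $\varepsilon_i$, $i\in I$, are i.i.d. uniform on $Q$. The other errors are arbitrary fixed vectors.
- **(A4)** $\int|u|^2\,d\nu\le1$, and $\nu\{u:|\langle e,u\rangle-b|\le\rho\}\le\kappa/32$ for all unit vectors $e$ and all $b\in\mathbb R$.
- **(A5)** Either $\nu$ is uniform on $n$ points, or $n\ge n_0$, where $n_0=n_0(d,\kappa,\rho,D)\ge2/\kappa$ is given by Lemma 3.1.

The estimator does not use $I$, $Q$, or $R$. Assumption (A3) covers i.i.d. errors whose law dominates $2\kappa\operatorname{Unif}(Q)$. Indeed, generate each error by first tossing a coin with success probability $2\kappa$, and draw it from $\operatorname{Unif}(Q)$ on success. Condition on the coins and on the errors attached to failures. By Chernoff's bound, (A3) then holds outside an event of probability $e^{-\kappa n/4}$.

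The moment bound in (A4) is a normalization, since rescaling $\nu$ does not change the minimizers of $\mathcal L$. A random reference sample independent of the data is handled by conditioning. Under either alternative in (A5), we have $m\ge2$.

We measure errors in the norm $\|B\|_\Sigma=|B\Sigma^{1/2}|$.

### 2.2. Why the loss is a support function

For arrays $g,w\in(\mathbb R^d)^n$, put $\langle g,w\rangle_n=n^{-1}\sum_i\langle g_i,w_i\rangle$, with associated norm $\|\cdot\|_n$. Consider probability measures $\nu_1,\dots,\nu_n$ with average $\nu$. We call $\nu_i$ the *cell* of observation $i$, and $g_i=\int u\,d\nu_i$ its *score*. Let $\mathcal S$ be the set of all resulting arrays $g$.

This set is convex and invariant under permutations. It is compact, because the densities $d\nu_i/d\nu$ range over a weak-star compact set. Every coupling in the definition of $F$ has the form $n^{-1}\sum_i\delta_{w_i}\otimes\nu_i$. Together with Jensen's inequality, this gives
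$$
F(w)=\max_{g\in\mathcal S}\langle g,w\rangle_n,
\qquad
\frac1n\sum_i|g_i|\le\|g\|_n\le1\quad(g\in\mathcal S).
\tag{2.1}
$$
Let $g(w)$ be the maximizer of least norm. This selection is Borel and commutes with permutations. For all $w,w'$,
$$
F(w')\ge F(w)+\langle g(w),w'-w\rangle_n,
\qquad
|F(w')-F(w)|\le\|w'-w\|_n.
\tag{2.2}
$$

The function $F$ is positively homogeneous, and a common translation of its arguments adds a constant. Write $\Delta X$ for the array $(\Delta x_i)_i$. Replace $\varepsilon_i$ by $(\varepsilon_i-a)/R$ and $x_i$ by $\Sigma^{-1/2}x_i$. In these variables,
$$
\mathcal L(B)-\mathcal L(B_0)=R\,[F(\varepsilon+\Delta X)-F(\varepsilon)],
\qquad \Delta=(B_0-B)\Sigma^{1/2}/R.
\tag{2.3}
$$

### 2.3. The main theorem

**Theorem 2.1 (Parametric and sparse rates).** *There is an absolute constant $c_0$ with the following property. Assume (A1)–(A5), let $t\ge1$, and put*
$$
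N=\Bigl(\frac{2dLD}{\kappa\rho}\Bigr)^{c_0}.
$$

*(a) Suppose that $n\ge N(pd+t)$. With probability at least $1-e^{-t}$, the loss $\mathcal L$ has a minimizer, and every minimizer satisfies*
$$
\|\widehat B-B_0\|_\Sigma\le NR\sqrt{\frac{pd+t}{n}}.
$$

*(b) Suppose that $B_0$ has at most $q\ge1$ nonzero entries, that $\Sigma_{jj}\le1$ for all $j$, and that $\Sigma\succeq\gamma^2I_p$ with $\gamma>0$. Put $\ell=\log(2pd)+t$ and $\lambda=2L\sqrt{2\ell/n}$. Let $\|B\|_1$ be the entrywise $\ell_1$ norm. If $n\ge Nq\ell/\gamma^2$, then, with probability at least $1-2e^{-t}$, the function $\mathcal L(B)+\lambda\|B\|_1$ has a minimizer, and every minimizer satisfies*
$$
\|\widehat B-B_0\|_\Sigma\le\frac{NR}{\gamma}\sqrt{\frac{q\ell}{n}}.
$$

For fixed $d$, the rate in (a) is the classical minimax rate under Gaussian errors. The penalty in (b) involves no feature of the errors, not even their scale.

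The next statement drops (A2) and settles the question of Yang and Wang.

**Corollary 2.2 (Root-$n$ consistency).** *Fix $d$, $p$, and the laws of the covariates and errors. Assume (A1). Suppose that the errors are i.i.d., with a law that dominates a positive multiple of Lebesgue measure on some ball. Let the references $\nu^{(n)}$ have bounded second moments and converge weakly to a law that gives no mass to hyperplanes. Then minimizers exist with probability tending to one, and*
$$
\sup_{\widehat B\in\operatorname{argmin}\mathcal L}\|\widehat B-B_0\|_\Sigma=O_{\mathbb P}(n^{-1/2}).
$$

Empirical measures of the first $n'\ge n$ terms of an i.i.d. Gaussian sequence satisfy the condition on $\nu^{(n)}$ almost surely. The hypotheses of [21, Theorem 8] therefore imply those of the corollary.

For log-concave errors, all parameters in (A3) and (A4) can be made polynomial in $d$.

**Corollary 2.3 (Polynomial dependence on the dimension).** *There is an absolute constant $c_1$ with the following property. Assume (A1) and (A2). Let the errors be i.i.d. with law $\frac12P_1+\frac12P_2$, where $P_1$ is log-concave with covariance $\sigma^2I_d$, $\sigma>0$, and $P_2$ is arbitrary. Let $\nu$ be uniform on $n$ independent standard Gaussian vectors, drawn independently of the data. If $t\ge1$ and $n\ge(2dL)^{c_1}(p+t)$, then, with probability at least $1-e^{-t}$, every minimizer satisfies*
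$$
\|\widehat B-B_0\|_\Sigma\le(2dL)^{c_1}\,\sigma\sqrt{\frac{p+t}{n}}.
$$

**The known results we use.** Besides elementary concentration inequalities, the main proof needs four facts.

- **(K1)** On a bounded convex domain $\Omega$, a smooth function of mean zero satisfies $\int_\Omega|\phi|\le\frac12\operatorname{diam}(\Omega)\int_\Omega|\nabla\phi|$ [1].
- **(K2)** Suppose that $f(y)-f(y')\le\sum_ic_i(y)\mathbf 1_{\{y_i\ne y_i'\}}$, with $\sum_ic_i(y)^2\le v$. Under any product measure, $\mathbb P(|f-\mathbb Ef|\ge z)\le Ce^{-cz^2/v}$. This follows from Talagrand's convex distance inequality [15, Chapter 4].
- **(K3)** For a set $T$ of unit matrices, let $\omega(T)=\mathbb E\sup_{\Delta\in T}|\langle G,\Delta\rangle|$, where $G$ is standard Gaussian. Then $T$ contains a $\delta$-net of cardinality at most $\exp(C\omega(T)^2/\delta^2)$. If a centered random matrix $\Xi$ satisfies $\|\langle\Xi,\Delta\rangle\|_{\psi_2}\le v|\Delta|$ for all $\Delta$, then $\sup_T|\langle\Xi,\Delta\rangle|\le Cv(\omega(T)+\sqrt t)$ with probability at least $1-2e^{-t}$. These are Sudakov's inequality and Talagrand's comparison theorem [19, Chapters 7–8].
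- **(K4)** Optimal plans have cyclically monotone support, and this property passes to weak limits. A plan with this property and an absolutely continuous first marginal is concentrated on the graph of a map [18].

## 3. An entropic regularization and two copies

In Sections 3 and 4 we use the normalization (2.3). Thus $\Sigma=I_p$ and $\mathbb B\subset Q\subset D\mathbb B$. We label the observations so that $1,2\in I$. Assumptions (A3)–(A5) are in force. The covariates play no role in this section.

### 3.1. A cutoff and a deformation

To integrate by parts under the uniform law, we need a cutoff. Put
$$
Q'=\Bigl(1-\frac1{2d}\Bigr)Q,
\qquad
\chi(y)=\bigl(1-4d^2\operatorname{dist}(y,Q')^2\bigr)_+^2,
\qquad \beta=8d.
$$
The body $Q'$ has at least half the volume of $Q$, and $Q'+\frac1{2d}\mathbb B\subset Q$. Hence $\chi=1$ on $Q'$ and $\chi=0$ outside $Q$. The squared distance to a convex set has a $2$-Lipschitz gradient. Differentiation therefore gives
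$$
0\le\chi\le1,\qquad|\nabla\chi|\le\beta,\qquad\operatorname{Lip}(\nabla\chi)\le\beta^2.
$$
Fix the constants
$$
\eta=\frac{\kappa^2\rho^2}{2^{16}D^2\beta},\qquad s=\frac{\eta}{\beta^3}.
\tag{3.1}
$$

Call a symmetric matrix $A\succeq0$ *admissible* if $\frac12\le\operatorname{tr}A\le1$. For such a matrix, define
$$
\Phi(y)=y+sA\nabla\chi(y).
$$
The perturbation has Lipschitz constant at most $s\beta^2\le\frac12$ and vanishes outside $Q$. Thus $\Phi$ maps $Q$ bijectively onto itself, and both $\Phi$ and its inverse are $2$-Lipschitz. It also fixes every point of $Q'$.

For an array $w$, let $\Phi w$ be obtained by applying $\Phi$ to the coordinates in $I$. Our aim is to show that $F(\Phi\varepsilon)$ is smaller than $F(\varepsilon)$ by a definite amount.

### 3.2. Separation of two scores

The next lemma is the only place where the slab condition in (A4) and assumption (A5) are used.

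**Lemma 3.1.** *Let $w_i$, $i\in I$, be i.i.d. in $D\mathbb B$ with density at most $2^d/\operatorname{vol}(\mathbb B)$, and let the other coordinates be fixed. With a suitable choice of $n_0(d,\kappa,\rho,D)$ in (A5), every unit vector $e$ satisfies*
$$
\mathbb P\bigl(|\langle e,g_1(w)-g_2(w)\rangle|\le\rho/2\bigr)\le\tfrac18.
$$

*Proof.* Almost surely, the convex function $F$ is differentiable at $w$ in the coordinates indexed by $I$. All maximizers in (2.1) then have the same scores on $I$. Fix such a $w$, take the cells of any maximizer, and put
$$
h=\frac1m\sum_{i\in I}\int|u-g_i|\,\nu_i(du).
$$
Draw a uniform pair of distinct indices $i,j\in I$. Then draw $U_i\sim\nu_i$ and $U_j\sim\nu_j$ independently. Since $\sum_j\nu_j=n\nu$, assumption (A4) bounds the probability of $|\langle e,U_i-U_j\rangle|\le\rho$ by
$$
\frac{n}{m-1}\cdot\frac{\kappa}{32}\le\frac1{16}.
$$
By Markov's inequality, each of the events $|U_i-g_i|>\rho/4$ and $|U_j-g_j|>\rho/4$ has probability at most $4h/\rho$. The fraction of pairs with $|\langle e,g_i-g_j\rangle|\le\rho/2$ is therefore at most $\frac1{16}+8h/\rho$. By exchangeability, it suffices to show that we can take $h\le\rho/256$ with probability at least $31/32$.

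If $\nu$ is uniform on $n$ points, some permutation is optimal. Its cells are point masses, so $h=0$.

For general $\nu$, let $\mathcal D$ be the set of laws on $D\mathbb B$ that obey the stated density bound. We claim that there is $\delta_0=\delta_0(d,\kappa,\rho,D)>0$ such that $h\le\rho/256$ whenever the empirical measure of $(w_i)_{i\in I}$ lies within $1$-Wasserstein distance $\delta_0$ of $\mathcal D$.

Otherwise there are configurations, with varying $n$ and $\nu$, for which this distance tends to zero and $h>\rho/256$. In each configuration, draw $i$ uniformly from $I$, set $W=w_i$, and draw $U,U'$ independently from $\nu_i$. Then
$$
\mathbb E|U|^2\le1/\kappa,\qquad\mathbb E|U-U'|\ge h.
$$
Along a subsequence, the triples $(W,U,U')$ converge in law. In the limit, $W$ has a density, and $(W,U)$ and $(W,U')$ have the same cyclically monotone law. By (K4), $U=U'$ in the limit. Uniform integrability gives $\mathbb E|U-U'|\to0$, a contradiction.

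Finally, the expected $1$-Wasserstein distance between a law on $D\mathbb B$ and the empirical measure of $m$ draws tends to zero, uniformly in the law. Since $m\ge\kappa n$, Markov's inequality provides $n_0$. ∎

### 3.3. The integrated Hessian

Let $\mu_{\mathcal S}$ be normalized Lebesgue measure on $\mathcal S$ within its affine hull. For $\tau>0$, set
$$
F_\tau(w)=\frac\tau n\log\int_{\mathcal S}\exp\Bigl(\frac1\tau\sum_i\langle g_i,w_i\rangle\Bigr)\,\mu_{\mathcal S}(dg).
$$
This function is smooth, convex, and symmetric in its arguments. Under the corresponding Gibbs measure on $\mathcal S$,
$$
g_i^\tau:=n\nabla_iF_\tau=\mathbb E_{\mathrm{Gibbs}}\,g_i,
\qquad
H_{ij}:=\nabla_jg_i^\tau=\tau^{-1}\operatorname{Cov}_{\mathrm{Gibbs}}(g_i,g_j).
$$
In particular, $g^\tau\in\mathcal S$ and the block matrix $(H_{ij})$ is positive semidefinite.

As $\tau\downarrow0$, we have $F_\tau\to F$ pointwise. Gradients of convex functions converge wherever the limit is differentiable. Hence $g_i^\tau(\Phi\varepsilon)\to g_i(\Phi\varepsilon)$ almost surely for $i\in I$.

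**Lemma 3.2.** *Let $A$ be admissible, and put $K_\tau=\mathbb E[\chi(\varepsilon_1)H_{11}(\Phi\varepsilon)]$. For every symmetric matrix $V$ of operator norm at most one,*
$$
\bigl|\mathbb E\langle g_1^\tau(\Phi\varepsilon),V\nabla\chi(\varepsilon_1)\rangle+\operatorname{tr}(VK_\tau)\bigr|\le s\beta^2\operatorname{tr}K_\tau.
\tag{3.2}
$$
*Moreover, for every unit vector $e$,*
$$
\operatorname{tr}K_\tau\le\frac{2\beta}{\kappa},
\qquad
\liminf_{\tau\downarrow0}\langle e,K_\tau e\rangle\ge\frac{8\eta}{\kappa}.
\tag{3.3}
$$

*Proof.* Integrate by parts in $\varepsilon_1$. There is no boundary term, since $\chi$ vanishes on $\partial Q$. We obtain
$$
\mathbb E\langle g_1^\tau,V\nabla\chi\rangle
=-\mathbb E\bigl[\chi\operatorname{tr}\bigl(VH_{11}(I_d+sA\nabla^2\chi)\bigr)\bigr].
$$
Since $H_{11}\succeq0$ and $sA\nabla^2\chi$ has operator norm at most $s\beta^2$, this proves (3.2).

Exchangeability and (2.1) give $\mathbb E|g_1^\tau|\le n/m\le1/\kappa$. Taking $V=I_d$ in (3.2) and using $s\beta^2\le\frac12$ gives the trace bound.

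For the lower bound, let $\mathcal G$ be the event that $\varepsilon_1,\varepsilon_2\in Q'$. Its probability is at least $\frac14$. On this event, $\Phi$ fixes both points and $\chi$ equals one at both. Freeze the other errors and consider, on $Q'\times Q'$, the function
$$
\phi(\varepsilon_1,\varepsilon_2)=\langle e,g_1^\tau(\Phi\varepsilon)-g_2^\tau(\Phi\varepsilon)\rangle.
$$
Exchanging the two arguments changes its sign. It therefore has mean zero, for every value of the frozen errors.

Let $\mathbf H=(H_{ij})_{i,j\in\{1,2\}}$ and $\mathbf e=(e,-e)$. Then $\nabla\phi=\mathbf H\mathbf e$. Positivity of $\mathbf H$ gives
$$
|\nabla\phi|^2\le\operatorname{tr}\mathbf H\,\langle\mathbf e,\mathbf H\mathbf e\rangle,
\qquad
\langle\mathbf e,\mathbf H\mathbf e\rangle\le2\langle e,H_{11}e\rangle+2\langle e,H_{22}e\rangle.
$$
The diameter of $Q'\times Q'$ is at most $2\sqrt2D$. Apply (K1), average over the frozen errors, and use the Cauchy–Schwarz inequality:
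$$
\mathbb E[|\phi|\mathbf 1_{\mathcal G}]
\le\sqrt2D\,(2\operatorname{tr}K_\tau)^{1/2}\bigl(4\langle e,K_\tau e\rangle\bigr)^{1/2}
=4D\sqrt{\operatorname{tr}K_\tau\,\langle e,K_\tau e\rangle}.
$$

Lemma 3.1 applies to $w=\Phi\varepsilon$. As $\tau\downarrow0$, the left-hand side therefore converges to a number that is at least $\frac\rho2(\frac14-\frac18)=\rho/16$. Inserting the trace bound, we find
$$
\liminf_{\tau\downarrow0}\langle e,K_\tau e\rangle
\ge\frac{\rho^2}{2^{12}D^2}\cdot\frac{\kappa}{2\beta}=\frac{8\eta}{\kappa}.\qquad∎
$$

### 3.4. Returning to the unregularized loss

We need the curvature bound for one sample, and for all small perturbations of that sample.

**Proposition 3.3.** *For every admissible $A$, there is an event $\mathcal E_A$, depending only on $\varepsilon$, such that*
$$
\mathbb P(\mathcal E_A^c)\le C\exp(-cns^2\eta^2/D^2)
$$
*and the following holds on $\mathcal E_A$. Every array $w$ with $\max_i|w_i-\varepsilon_i|\le s\eta/8$ satisfies*
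$$
-\frac1n\sum_{i\in I}\langle g_i(w),A\nabla\chi(w_i)\rangle\ge\frac\eta2.
\tag{3.4}
$$

*Proof.* Convexity of $F_\tau$, exchangeability, and (3.2) give
$$
\mathbb EF_\tau(\varepsilon)-\mathbb EF_\tau(\Phi\varepsilon)
\ge-\frac{sm}{n}\mathbb E\langle g_1^\tau(\Phi\varepsilon),A\nabla\chi(\varepsilon_1)\rangle
\ge\frac{sm}{n}\bigl(\operatorname{tr}(AK_\tau)-s\beta^2\operatorname{tr}K_\tau\bigr).
$$
Apply (3.3) to the eigenvectors of $A$. The lower limit of $\operatorname{tr}(AK_\tau)$ is at least $4\eta/\kappa$, whereas $s\beta^2\operatorname{tr}K_\tau\le2\eta/\kappa$. Dominated convergence yields
$$
\mathbb EF(\varepsilon)-\mathbb EF(\Phi\varepsilon)\ge2s\eta.
$$

Both $F(\varepsilon)$ and $F(\Phi\varepsilon)$ are functions of independent points of $Q$. By (2.2), they satisfy (K2) with $c_i=2D|g_i|/n$ and $v=4D^2/n$. Thus the event
$$
\mathcal E_A=\{F(\varepsilon)-F(\Phi\varepsilon)\ge s\eta\}
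$$
has the stated probability.

On this event, the Lipschitz bounds for $F$ and $\Phi$ give
$$
F(w)-F(\Phi w)\ge s\eta-\frac{s\eta}8-\frac{s\eta}4\ge\frac{s\eta}2.
$$
By (2.2), the left-hand side of (3.4) is at least $[F(w)-F(\Phi w)]/s$. ∎

*Comment and intuition.* The score of one observation depends on a potential determined by all the others, including the outliers. We never estimate this potential. Two observations face the same environment, so their scores have the same conditional mean. Their scores nevertheless differ, because the reference mass has to be shared out. They must therefore respond to the positions of the two observations, and the Hessian measures this response.

## 4. Growth at the parametric scale

We now assume (A1) as well. Choose $M\ge1$ such that
$$
\mathbb E\bigl[|\Delta x_1|^2\mathbf 1_{\{|\Delta x_1|>M/2\}}\bigr]\le\tfrac12
\qquad\text{whenever }|\Delta|=1.
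\tag{4.1}
$$
Such an $M$ exists because $|\Delta x_1|\le|x_1|$. Under (A2), we have $\mathbb E|\Delta x_1|^4\le CL^4$, so we may take $M=CL^2$.

### 4.1. The conditional law of a covariate

Let $x$ be a copy of $x_1$, and let $\xi$ be an independent uniform point of $Q$. Take a centered function $\zeta=\zeta(x)\in\mathbb R^d$ with $|\zeta|\le M$. For $\theta>0$, put
$$
k=\theta\chi(\xi)\zeta,\qquad w=\xi+k,\qquad\alpha=\theta M\beta.
$$

**Lemma 4.1.** *If $\alpha\le\frac14$, then the conditional law of $x$ given $w$ has density at most $2$ with respect to the law of $x$. Moreover,*
$$
\bigl|\mathbb E[x\mid w]+\theta\,\mathbb E[x\zeta^\top]\nabla\chi(w)\bigr|\le7\alpha^2,
\qquad
|\mathbb E[k\mid w]|\le\alpha^2.
\tag{4.2}
$$

*Proof.* For fixed $x$, the map $y\mapsto y+\theta\chi(y)\zeta$ is the identity plus a $C^1$ contraction that vanishes outside $Q$. It is therefore a diffeomorphism preserving $Q$. Let $y$ be the preimage of $w$, so that $|y-w|\le\theta M$. Relative to the uniform law, the density of $w$ given $x$ is
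$$
f(w\mid x)=\frac1{1+\theta\langle\zeta,\nabla\chi(y)\rangle}\in\Bigl[\frac45,\frac43\Bigr].
$$
The inner-product term has absolute value at most $\alpha$. Replacing $y$ by $w$ changes it by at most $\alpha^2$. Hence
$$
\bigl|f(w\mid x)-1+\theta\langle\zeta,\nabla\chi(w)\rangle\bigr|\le\tfrac73\alpha^2.
$$
Since $\zeta$ is centered, the marginal density $\bar f(w)$ satisfies $|\bar f-1|\le\frac73\alpha^2$. The conditional density of $x$ is $\pi=f/\bar f\le\frac53$. Using $|\pi-f|=\pi|\bar f-1|$, we obtain
$$
\bigl|\pi-1+\theta\langle\zeta,\nabla\chi(w)\rangle\bigr|\le7\alpha^2,
\qquad|\pi-1|\le3\alpha.
$$

Because $x$ is centered with identity covariance, $|\mathbb E[x\psi(x)]|\le\sup|\psi|$ for every bounded scalar function $\psi$. Applying this to the remainder proves the first bound in (4.2).

For the second, note that $|k-\theta\chi(w)\zeta|\le\theta M\alpha$ and $|\mathbb E[\zeta\mid w]|\le3M\alpha$. Thus $|\mathbb E[k\mid w]|\le4\theta M\alpha=4\alpha^2/\beta\le\alpha^2$. ∎

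### 4.2. A neighborhood of one direction

Set
$$
\delta=\frac{\eta}{8\beta},\qquad b=\frac{\eta^2}{256M^2\beta^2}.
$$
One array of scores will give a lower bound on the loss for all directions within distance $\delta$ of a given one.

**Proposition 4.2.** *Let $|\Delta_0|=1$ and $0<r\le\eta/\beta$. There is a random array $w$, given which the $x_i$ are independent and have densities at most $2$ with respect to their original law. It can be chosen so that the following holds, with*
$$
\Xi=\frac1n\sum_ig_i(w)\bigl(x_i-\mathbb E[x_i\mid w]\bigr)^\top.
$$
*For every $t>0$, with probability at least $1-2e^{-t}-C\exp(-cns^2\eta^2/D^2)$,*
$$
F(\varepsilon+r\Delta X)-F(\varepsilon)\ge br^2+r\langle\Xi,\Delta\rangle-r\sqrt{t/n}
\tag{4.3}
$$
*simultaneously for all $\Delta$ with $|\Delta|=1$ and $|\Delta-\Delta_0|\le\delta$.*

*Proof.* Put $z=\Delta_0x$, and let $\zeta$ be the centered version of $z\mathbf 1_{\{|z|\le M/2\}}$. Then $|\zeta|\le M$ and $\mathbb E|\zeta|^2\le1$. By (4.1), the matrix
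$$
A=\mathbb E[z\zeta^\top]=\mathbb E\bigl[zz^\top\mathbf 1_{\{|z|\le M/2\}}\bigr]
$$
is admissible. Choose
$$
\theta=\frac{r\eta}{64M^2\beta^2}.
$$
Then $\alpha\le\frac14$, $\theta M\le s\eta/8$, and $8\alpha^2=r\theta\eta/8$.

Let $k_i=\theta\chi(\varepsilon_i)\zeta(x_i)$ for $i\in I$, and $k_i=0$ otherwise. Set $w=\varepsilon+k$. The triples $(x_i,k_i,w_i)$ are independent. Hence the pairs $(x_i,k_i)$ are independent given $w$, and Lemma 4.1 describes their laws for $i\in I$. For $i\notin I$, the law of $x_i$ is unchanged.

Apply (2.2) first at $w$ and then at $\varepsilon$:
$$
F(\varepsilon+r\Delta X)-F(\varepsilon)
\ge\langle g(\varepsilon),k\rangle_n-\langle g(w),k\rangle_n+r\langle g(w),\Delta X\rangle_n.
\tag{4.4}
$$
We estimate the three terms in turn.

Given $\varepsilon$, the $k_i$ are independent, centered, and bounded by $\theta M$. Hoeffding's inequality and (2.1) give, with probability at least $1-e^{-t}$,
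$$
\langle g(\varepsilon),k\rangle_n\ge-\theta M\sqrt{2t/n}.
$$
Given $w$, the same inequality and (4.2) give, with probability at least $1-e^{-t}$,
$$
\langle g(w),k\rangle_n\le\alpha^2+\theta M\sqrt{2t/n}.
$$

For the last term, the Cauchy–Schwarz inequality shows that $\mathbb E[x\zeta^\top]$ has operator norm at most one. Also $\Delta_0\mathbb E[x\zeta^\top]=A$. Thus (4.2) implies, for $i\in I$,
$$
\bigl|\Delta\mathbb E[x_i\mid w]+\theta A\nabla\chi(w_i)\bigr|
\le\theta\delta\beta+7\alpha^2=\frac{\theta\eta}8+7\alpha^2.
$$
For $i\notin I$, the conditional mean is zero. On $\mathcal E_A$, Proposition 3.3 applies to $w$ and gives
$$
\langle g(w),\Delta X\rangle_n\ge\langle\Xi,\Delta\rangle+\frac{3\theta\eta}8-7\alpha^2.
$$

Insert these bounds into (4.4). Since $r\le1$, the deterministic contribution is at least
$$
\frac38r\theta\eta-8\alpha^2=\frac14r\theta\eta=br^2.
$$
The two Hoeffding terms add up to at most $r\sqrt{t/n}$, because $\theta M\le r/64$. ∎

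### 4.3. Uniform growth on a set of directions

**Theorem 4.3.** *Assume (A1)–(A5). There is an absolute constant $c_2$ such that the following holds with $N_0=(2dLD/(\kappa\rho))^{c_2}$. Let $T$ be a nonempty closed set of unit matrices, let $t\ge1$, and suppose that*
$$
N_0\,\frac{\omega(T)+\sqrt t}{\sqrt n}\le r\le\frac1{N_0}.
$$
*Then, with probability at least $1-e^{-t}$,*
$$
\inf_{\Delta\in T}\bigl[F(\varepsilon+r\Delta X)-F(\varepsilon)\bigr]\ge\frac{r^2}{N_0}.
$$

*Proof.* Take $M=CL^2$. Each of the quantities $L$, $1/b$, $1/\delta$, $\beta/\eta$, and $D/(s\eta)$ is bounded by a fixed power of $2dLD/(\kappa\rho)$, and this base is at least $2$. Below, we take $c_2$ large enough to dominate fixed products of these quantities and absolute constants.

Choose a $\delta$-net $\mathcal N\subset T$ by (K3), and put $t'=t+\log(C_1|\mathcal N|)$ for a large absolute constant $C_1$. Then
$$
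\sqrt{t'}\le C\delta^{-1}\bigl(\omega(T)+\sqrt t\bigr).
$$
The hypothesis on $r$ implies $n\ge N_0^4(\omega(T)+\sqrt t)^2$. Hence $cns^2\eta^2/D^2\ge t'$ and $r\le\eta/\beta$. Apply Proposition 4.2 at each point of the net, with $t'$ in place of $t$.

Fix one net point and condition on its array $w$. The density bound and (A2) show that the vectors $x_i-\mathbb E[x_i\mid w]$ are sub-Gaussian with constant $CL$. They are independent, and $\|g(w)\|_n\le1$. Therefore, conditionally on $w$, every matrix $\Delta$ satisfies
$$
\|\langle\Xi,\Delta\rangle\|_{\psi_2}
\le\frac{CL}{n}\Bigl(\sum_i|\Delta^\top g_i(w)|^2\Bigr)^{1/2}
\le\frac{CL|\Delta|}{\sqrt n}.
$$
By (K3), $\sup_T|\langle\Xi,\Delta\rangle|\le CL(\omega(T)+\sqrt{t'})/\sqrt n$ outside an event of probability $2e^{-t'}$.

Take a union bound over the net. With probability at least $1-e^{-t}$, every $\Delta\in T$ satisfies
$$
F(\varepsilon+r\Delta X)-F(\varepsilon)
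\ge br^2-\frac{CL}{\delta}\,r\,\frac{\omega(T)+\sqrt t}{\sqrt n}
\ge\frac b2r^2\ge\frac{r^2}{N_0}.\qquad∎
$$

*Comment and intuition.* The perturbation is too small to change most assignments. It still leaves a bias of order $r$ in each covariate, and this bias is correlated with the score. The loss consequently rises by order $r^2$. The transport problem is solved after conditioning on $w$, so its complexity never enters the union bound.

## 5. From curvature to convergence rates

We return to the original variables. On the event of Theorem 4.3, convexity along rays and (2.3) give
$$
\mathcal L(B)-\mathcal L(B_0)\ge\frac r{N_0}\|B-B_0\|_\Sigma
\tag{5.1}
$$
whenever $\|B-B_0\|_\Sigma\ge Rr$ and the direction of $(B_0-B)\Sigma^{1/2}$ belongs to $T$.

### 5.1. The unpenalized estimator

Take $T$ to be the whole unit sphere. Then $\omega(T)\le\sqrt{pd}$. Choose
$$
r=N_0\sqrt{2(pd+t)/n}.
$$
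This radius is allowed when $n\ge2N_0^4(pd+t)$. By (5.1), the continuous function $\mathcal L$ exceeds $\mathcal L(B_0)$ outside the open ball of radius $Rr$ about $B_0$. It therefore attains its minimum, and all minimizers lie in that ball. This proves Theorem 2.1(a).

### 5.2. The penalized estimator

We use the standard cone argument [3]. Put $Z=n^{-1}\sum_ig_i(\varepsilon)x_i^\top$. Given $\varepsilon$, each entry of $Z$ is sub-Gaussian with variance proxy $L^2/n$. With probability at least $1-e^{-t}$, all entries are therefore bounded by $\lambda/2$ in absolute value.

On this event, (2.2) gives $\mathcal L(B)-\mathcal L(B_0)\ge-\frac\lambda2\|B-B_0\|_1$. In particular, the penalized loss is coercive. Let $\widehat B$ be a minimizer, let $\Theta=B_0-\widehat B$, and let $S$ be the support of $B_0$. Minimality yields
$$
-\frac\lambda2\|\Theta\|_1\le\mathcal L(\widehat B)-\mathcal L(B_0)
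\le\lambda\bigl(\|\Theta_S\|_1-\|\Theta_{S^c}\|_1\bigr).
$$
Since $\|\Theta_S\|_1\le\sqrt q\,\|\Theta\|_\Sigma/\gamma$, it follows that
$$
\|\Theta\|_1\le\frac{4\sqrt q}{\gamma}\|\Theta\|_\Sigma,
\qquad
\mathcal L(\widehat B)-\mathcal L(B_0)\le\frac{\lambda\sqrt q}{\gamma}\|\Theta\|_\Sigma.
\tag{5.2}
$$

Let $T$ consist of all matrices $\Theta\Sigma^{1/2}$ with $\|\Theta\|_\Sigma=1$ and $\|\Theta\|_1\le4\sqrt q/\gamma$. The entries of $G\Sigma^{1/2}$ have variance at most one. Hence $\omega(T)\le4\gamma^{-1}\sqrt{2q\log(2pd)}$. Choose
$$
r=8N_0L\gamma^{-1}\sqrt{q\ell/n}.
$$
For large enough $c_0$, this radius is allowed in Theorem 4.3. It also satisfies $r/N_0>\lambda\sqrt q/\gamma$. Inequalities (5.1) and (5.2) are then incompatible unless $\|\Theta\|_\Sigma<Rr$. This proves Theorem 2.1(b).

### 5.3. Covariates with two moments

We prove Corollary 2.2. By the coin construction in Section 2.1, (A3) holds conditionally, with probability tending to one, for a fixed $\kappa$ and with $D=1$. Rescale the references by a common constant so that their second moments are at most one.

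The slab condition in (A4) holds for some fixed $\rho$ and all large $n$. Otherwise, along a subsequence, slabs of vanishing width would carry mass greater than $\kappa/32$. By tightness, their directions and offsets would converge along a further subsequence. The limiting reference would then charge a hyperplane. Finally, (A5) holds for large $n$.

The constants $M$, $b$, and $\delta$ do not depend on $n$. Fix a $\delta$-net of the unit sphere, of cardinality $J$, and let $\epsilon\in(0,1)$. For each net point, Proposition 4.2 gives, in the normalized variables,
$$
\mathbb E\bigl[|\Xi|^2\mid w\bigr]
\le\frac1{n^2}\sum_i|g_i(w)|^2\,\mathbb E\bigl[|x_i|^2\mid w\bigr]\le\frac{2p}n.
$$
Outside an event of probability $\epsilon$, all $J$ matrices thus satisfy $|\Xi|\le\sqrt{2pJ/(\epsilon n)}$. Take
$$
t=\log(2J/\epsilon),\qquad r=\frac{2}{b\sqrt n}\Bigl(\sqrt{2pJ/\epsilon}+\sqrt t\Bigr).
$$
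For large $n$, we have $r\le\eta/\beta$. With probability at least $1-2\epsilon-o(1)$, the left-hand side of (4.3) is then at least $br^2/2$ on the whole sphere. Convexity shows that minimizers exist and lie within distance $Rr$ of $B_0$. This proves the corollary.

### 5.4. Log-concave errors

For Corollary 2.3, we check (A3) and (A4) with polynomial parameters. We may assume that $P_1$ is centered and that $\sigma=1$. Let $f$ be its upper semicontinuous density. For $v>0$, put
$$
Q_v=\{f\ge e^{-v}\max f\},\qquad\varphi(v)=e^{-v}(\max f)\operatorname{vol}(Q_v).
$$
Then $P_1\ge\varphi(v)\operatorname{Unif}(Q_v)$ and $\int_0^\infty\varphi=1$.

By log-concavity, $Q_{d+v}$ lies in the dilation of $Q_d$ by the factor $1+v/d$ about a mode. Consequently,
$$
\int_d^\infty\varphi\le\varphi(d)\int_0^\infty(1+v/d)^de^{-v}\,dv\le(d+1)\varphi(d).
$$
Thus $\sup\varphi\ge1/(2d+1)$. Some level set $Q$ therefore satisfies $\operatorname{Unif}(Q)\le4dP_1$.

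The covariance of $\operatorname{Unif}(Q)$ is at most $4dI_d$. One-dimensional marginals of $P_1$ have densities at most one [17, Lemma 5.5]. Those of $\operatorname{Unif}(Q)$ therefore have densities at most $4d$, and hence variances at least $1/(192d^2)$.

A centered convex body with identity covariance contains $\mathbb B$ and lies in $(d+1)\mathbb B$ [14, Theorem 4.1]. Hence (A3) holds conditionally with
$$
\kappa=\frac1{16d},\qquad R=\frac1{14d},\qquad D=56d^{5/2},
$$
outside an event of probability $e^{-n/(64d)}$.

Divide the Gaussian reference points by $\sqrt{2d}$. Their empirical second moment is at most one with probability at least $1-e^{-cn}$. With $\rho=\kappa/(128\sqrt d)$, every slab in (A4) has population mass at most $\kappa/64$. Slabs form a class of Vapnik–Chervonenkis dimension at most $Cd$. The uniform law of large numbers for such classes [19, Chapter 8] gives (A4) with probability at least $1-Ce^{-cn\kappa^2}$, provided that $n\ge Cd/\kappa^2$.

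Now apply Theorem 2.1(a) with $t+2$ in place of $t$. For large enough $c_1$, the remaining failure probabilities and all powers of $d$ are absorbed. This proves Corollary 2.3.

## 6. Significance and relation to other work

### 6.1. The question answered by the bounds

The closest finite-sample result known to us is that of Yang and Wang [21]. Their faster rate assumes elliptical covariates, sub-Weibull tails, and a Gaussian lower bound on the error density outside a ball. It holds with probability $1-O(1/\log n)$.

Corollary 2.2 replaces their error bound $n^{-1/4}+n^{-1/d}$ by $n^{-1/2}$, under weaker assumptions. In particular, the term $n^{-1/d}$ is not a feature of the estimator. For sub-Gaussian covariates, Theorem 2.1 also gives the optimal dependence on $p$ and exponential confidence.

### 6.2. Asymptotic theory of transport ranks

Hallin, La Vecchia, and Liu [11] construct asymptotically normal one-step rank estimators for time series. Hallin, Hlubinka, and Hudecová [10] and Deb, Bhattacharya, and Sen [5] analyze rank tests under local alternatives. These results concern fixed dimensions and regular densities, where contiguity is available.

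More recently, Ding, Jiang, Li, and Xue [6] obtained asymptotic normality and efficiency comparisons for linear regression with transport ranks. Their conditions include consistency of the estimated rank map and its stability under perturbations of the residuals.

Theorem 2.1 assumes nothing about an estimated rank map. It holds at finite $n$, allows $p$ and $d$ to grow, and permits errors that have atoms or are not identically distributed. Unlike these works, it does not identify a limit law.

### 6.3. High dimension and outliers

Ghosh, Sherkar, Banerjee, and Ghosh [8] show that tests based on transport ranks can perform poorly when the dimension is very large. One might suspect that such ranks become useful only at exponential sample sizes. Corollary 2.3 shows that polynomially many observations suffice for regression with log-concave errors.

For a scalar response, penalties that do not depend on the noise are known for quantile regression [2] and rank regression [20]. Theorem 2.1(b) gives a vector counterpart. Assumption (A3) is a version of the model of oblivious outliers, studied for scalar responses in [7].

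### 6.4. What comes from the Bass functional

From [16] we take the overall method: entropic smoothing, cancellation between two copies, an integrated Hessian bound, and conditioning on the noisy observation. In that paper, the Hessian bound comes from the density of the target, and the resulting constant is exponentially small in the dimension.

Our reference measure may be discrete. The exchange of two observations in Lemma 3.2 takes the place of the target density and keeps the constants polynomial. The passage from an expectation to a single sample, in Propositions 3.3 and 4.2, has no counterpart in [16].

**Limitations.** The exponent $c_0$ is large and has not been optimized. For references other than $n$ equally weighted points, the threshold $n_0$ comes from compactness and is not claimed to be polynomial. The covariates must be random and independent of the errors. We do not cover error laws with no uniform component, such as singular laws, although the slower bound of [21] applies to some of them. With only two moments of the covariates, our result is for fixed $p$.

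## 7. Verification and use of AI

This paper was written by an AI language model. The proofs rely on the published results stated in Sections 2.3 and 5.4 and on standard textbook facts. They have not been checked by a proof assistant or by peer review.

## 8. Conclusion

Rank regression by optimal transport attains the parametric rate in every dimension. One uniform component in the error law is enough, regardless of the remaining errors. With $n$ reference points and log-concave errors, the constants and the required sample size are polynomial in the dimension.

The rate comes from the curvature of the empirical loss. Exchanging two observations bounds its integrated Hessian from below, and conditioning on perturbed errors makes that bound effective at distance $n^{-1/2}$. Whether the same rate holds for every error law, and what the best power of $d$ is, are not settled here.
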